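\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{observation}[theorem]{Observation}

\title{Short Augmenting Paths in Regular Graphs by Vertex Deletion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dani, Hayes, and Pettie~\cite{DHP26} showed that every blocking flow-type matching algorithm finishes in $O(n^2)$ time on $d$-regular graphs. The heart of their analysis is that a matching with at least $n/(d+1)$ free vertices has an augmenting path of length $O(n/d)$, unless it is a maximum matching in a union of odd cliques.

\smallskip

We give a simpler proof by strengthening the statement until it can be proved by induction. In \emph{any} graph with $m$ edges and maximum degree at most $d$, a matching $M$ with $m>(d+1)|M|$ has an augmenting path of length at most $12|M|/(d+1)+13$. Unlike regularity, this hypothesis survives the deletion of a matched vertex. The inductive step consists of extending a path at its ends and summing degrees once.

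\smallskip

The same induction handles nearly regular graphs, where it allows the minimum degree in the known time bound to be replaced by the average degree.
\end{abstract}

\section{Introduction}

For decades the best bound for maximum matching in sparse nonbipartite graphs was $O(m\sqrt n)$~\cite{MV80,Gab17,Vaz24}. It is attained by \emph{blocking flow-type} algorithms, which follow Hopcroft and Karp~\cite{HK73} in repeatedly augmenting along a maximal set of disjoint shortest augmenting paths. Very recently, randomized algorithms with running times $(n+m)^{1+o(1)}$~\cite{Ope26} and $n^{2+o(1)}$~\cite{LLZ26} have been announced. Our subject is the behavior of the classical deterministic algorithms when the input is $d$-regular.

Regular bipartite graphs can be perfectly matched in $O(m\log d)$ time~\cite{COS01}, or in $O(n\log n)$ time with randomization~\cite{GKK13}. Table~\ref{tab:history} lists bounds that do not require bipartiteness. Yuster~\cite{Yus13} and Dani and Hayes~\cite{DH25} designed algorithms that exploit regularity. Dani, Hayes, and Pettie~\cite{DHP26} then proved that unmodified blocking flow-type algorithms need only $O(n/d)$ phases, and hence $O(n^2)$ time.

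\begin{table}[ht]
\centering
\begin{tabular}{|l|l|l|}
\hline
\textsc{Reference} & \textsc{Time Bound} & \textsc{Notes}\\\hline
Micali \& Vazirani 1980 & $O(m\sqrt n)$ & All graphs\\
Yuster 2013 & $O(n^2\log n)$ & Regular graphs\\
Dani \& Hayes 2025 & $O(n^2)$ & Regular graphs, randomized; see \cite{DHP26}\\
Dani, Hayes \& Pettie 2026 & $O(n^2)$ & Regular graphs; \textbf{reproved here}\\
Li, Li \& Zhang 2026 & $n^{2+o(1)}$ & All graphs, randomized\\
OpenAI 2026 & $(n+m)^{1+o(1)}$ & All graphs, randomized\\\hline
\end{tabular}
\caption{Time bounds for maximum matching that apply to regular nonbipartite graphs.}
\label{tab:history}
\end{table}

Theirs is the only earlier proof of this result that we know. It grows black and white layers from the free vertices, making a vertex black once it has two white neighbors. A five-part simultaneous induction \cite[Lemma 8]{DHP26} shows, among other things, that the layers are disjoint and nonempty, and that any two vertices of the same color have disjoint alternating paths back to free vertices. Three inequalities, which track the edges crossing the cut around the earlier layers, then show that three consecutive layers are large in total \cite[Lemma 9]{DHP26}. Nearly regular graphs take four further lemmas.

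\subsection{New Results}

We replace regularity with the hypothesis that the maximum degree is at most $d$ and
\[
|E(G)|>(d+1)|M|.
\]
For a $d$-regular graph, this says that more than $n/(d+1)$ vertices are free. Vizing's theorem~\cite{Viz64}, which we do not use, implies that such an $M$ has some augmenting path. Theorem~\ref{thm:main} finds a short one by deleting matched vertices that have two free neighbors. The proof rests on three facts.

\begin{enumerate}[(i)]
\item Deleting matched vertices preserves the hypothesis.
\item An augmenting path found after a round of deletions extends to one in the previous graph, using at most four more edges.
\item Three rounds either leave two free vertices adjacent or remove more than $d+1$ edges of $M$.
\end{enumerate}

Because of (i), the induction can forget the deleted vertices. It maintains no layered structure or family of disjoint paths, and it counts no edges back to earlier layers. It also needs no separate proof that the process keeps moving.

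We obtain the $O(n^2)$ time bound for bipartite and nonbipartite graphs at once (Corollary~\ref{cor:time}), as well as the whole of \cite[Theorem 6]{DHP26}, including its extremal case (Corollary~\ref{cor:regular}). For graphs of maximum degree $\Delta$ and average degree $\bar d$ we obtain the time bound $O((\Delta+1-\bar d)n^2)$, which was proved in \cite{DHP26} with the minimum degree in place of $\bar d$.

\medskip

Several ideas are borrowed. The two-neighbor rule and the grouping of rounds in threes come from \cite{DHP26}, and our deleted sets correspond to their black layers. We also follow that paper in counting phases and in recognizing the extremal cliques. Grouping layers in threes is the classical way to bound diameter in terms of minimum degree; see Soares~\cite{Soa92} for digraphs. Deleting a matched vertex is a familiar step in inductive proofs of matching min--max theorems, such as \cite{Riz00}. Our contribution is the stronger statement and the deletion induction that it permits.

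\subsection{Organization}

Section~\ref{sect:regular} contains the entire proof for regular graphs. The appendices, which it does not depend on, adapt the induction to the other upper bounds of \cite{DHP26}. Appendix~\ref{sect:bipartite} treats arbitrary non-perfect matchings in regular bipartite graphs, and Appendix~\ref{sect:nearreg} treats nearly regular graphs.

\section{Regular Graphs}\label{sect:regular}

All graphs are simple, and $d\ge1$ is an integer. Given a matching $M$ in $G$, a vertex is \emph{free} if $M$ does not cover it, and $M(v)$ denotes the mate of a matched vertex $v$. Let $\ell(G,M)$ be the number of edges in a shortest augmenting path, or $\infty$ if there is none.

\begin{theorem}\label{thm:main}
Let $G$ have maximum degree at most $d$, and let $M$ be a matching with $|E(G)|>(d+1)|M|$. Then
\[
\ell(G,M)\le \frac{12|M|}{d+1}+13 .
\]
\end{theorem}

Call a matched vertex \emph{heavy} if it has at least two free neighbors. To \emph{prune} $(G,M)$, choose one heavy endpoint from each edge of $M$ that has one, and delete the chosen vertices simultaneously. This leaves an induced subgraph $G'$ with the matching $M'=M\cap E(G')$.

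\begin{observation}\label{obs:prune}
Suppose that pruning deletes $k$ vertices.
\begin{enumerate}[(a)]
\item $|M'|=|M|-k$. The free vertices of $G'$ are those of $G$ and the $k$ mates of the deleted vertices.
\item A vertex that is still matched in $G'$ was not heavy, so it has at most one neighbor that is free in $G$.
\item If all degrees are at most $d$, then at most $dk$ edges disappear, so $|E(G)|-(d+1)|M|$ increases by at least $k$.
\end{enumerate}
\end{observation}

\begin{lemma}\label{lem:extend}
$\ell(G,M)\le \ell(G',M')+4$.
\end{lemma}

\begin{proof}
Take an augmenting path in $G'$. If an end $u$ is not free in $G$, then $M(u)$ is a deleted heavy vertex. It therefore has a neighbor $w$ that is free in $G$ and is not the other end of the path. Every vertex of the path, except possibly that other end, is matched in $G$. Hence $w$ is not on the path, and we may append $M(u)$ and then $w$.

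Now do the same at the other end, avoiding $w$ if it was added. The two original ends cannot have the same mate, so no vertex is repeated. The result is an augmenting path in $G$ with at most four more edges.
\end{proof}

Starting from $(G_0,M_0)=(G,M)$, prune three times to obtain $(G_i,M_i)$ for $i=1,2,3$. Let $B_i$ be the set deleted in round $i$, let $n_i=|B_i|$, and let $F_i$ be the set of free vertices of $G_i$. By Observation~\ref{obs:prune}(a), $F_i$ consists of $F_{i-1}$ and $n_i$ more vertices.

\begin{lemma}\label{lem:count}
Under the hypotheses of Theorem~\ref{thm:main}, if $F_3$ is an independent set then $n_1+n_2+n_3>d+1$.
\end{lemma}

\begin{proof}
We sum the degrees in $G_1$. Let $U=V(G_1)\setminus F_2$, so that $|U|=2|M_1|-n_2$, and let $f(v)$ be the number of neighbors of $v$ in $F_2$. Since $F_2$ is independent, the degrees of its vertices in $G_1$ add up to $\sum_{v\in U}f(v)$. With Observation~\ref{obs:prune}(c), this gives
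\begin{equation}\label{eq:sum}
2(d+1)|M_1|\;<\;2|E(G_1)|\;\le\;\sum_{v\in U}\bigl(d+f(v)\bigr).
\end{equation}
We bound $f(v)$ using Observation~\ref{obs:prune}(b).
\begin{itemize}
\item A vertex $v\in B_2$ is matched in $G_1$, so it has at most one neighbor in $F_0$. Thus $f(v)\le 1+n_1+n_2$.
\item A vertex $v\in B_3$ is matched in $G_2$, so it has at most one neighbor in $F_1$. Thus $f(v)\le 1+n_2$.
\item Any other $v\in U$ is matched in $G_3$ or lies in the independent set $F_3$. Either way, $f(v)\le1$.
\end{itemize}
Therefore
\[
2(d+1)|M_1|\;<\;(d+1)\bigl(2|M_1|-n_2\bigr)+n_2(n_1+n_2)+n_3n_2 .
\]
This simplifies to $(d+1)n_2<(n_1+n_2+n_3)n_2$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We use induction on $|M|$. By Lemma~\ref{lem:extend}, $\ell(G,M)\le\ell(G_3,M_3)+12$. If two vertices of $F_3$ are adjacent, as they must be when $M$ is empty, then $\ell(G_3,M_3)=1$ and we are done. Otherwise $|M_3|<|M|-(d+1)$ by Lemma~\ref{lem:count}. By Observation~\ref{obs:prune}(c) the inductive hypothesis applies to $(G_3,M_3)$, so
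\[
\ell(G,M)\le \frac{12|M_3|}{d+1}+13+12\le\frac{12|M|}{d+1}+13. \qedhere
\]
\end{proof}

A \emph{blocking flow-type algorithm} repeats the following phase until no augmenting path remains: in $O(m+n)$ time, augment along an inclusion-maximal set of vertex-disjoint shortest augmenting paths. For implementations of a phase, see \cite{HK73,GT85,Gab17,Vaz24}. We use one fact about these algorithms, due to Hopcroft and Karp~\cite[Section 2]{HK73}: in any graph, each such augmentation step strictly increases $\ell(G,M)$. Augmenting paths have odd length, so $\ell(G,M)\ge 2k+1$ after $k$ phases.

\begin{corollary}[{\cite[Corollaries 4 and 10]{DHP26}}]\label{cor:time}
On a $d$-regular graph with $n$ vertices, bipartite or not, every blocking flow-type algorithm halts within $O(n/d)$ phases and $O(n^2)$ time.
\end{corollary}

\begin{proof}
After $\lceil 3n/(d+1)\rceil+7$ phases we have $\ell(G,M)>6n/(d+1)+13$. Since $|M|\le n/2$, Theorem~\ref{thm:main} forces $|M|\ge m/(d+1)$. The number of later phases that enlarge $M$ is then at most
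\[
\frac n2-\frac m{d+1}=\frac{n}{2(d+1)}.
\]
So there are $O(n/d)$ phases in all, and each costs $O(dn)$.
\end{proof}

The time bound did not require us to consider matchings with exactly $n/(d+1)$ free vertices. The next corollary includes that boundary case.

\begin{corollary}[{\cite[Theorem 6]{DHP26}}]\label{cor:regular}
Suppose that $G$ is $d$-regular with $n$ vertices, and that $M$ leaves at least $n/(d+1)$ of them free. Then one of the following holds.
\begin{enumerate}[(i)]
\item $\ell(G,M)\le 6n/(d+1)+17$.
\item Exactly $n/(d+1)$ vertices are free, $d$ is even, every component of $G$ is $K_{d+1}$, and $M$ is maximum.
\end{enumerate}
\end{corollary}

\begin{proof}
The hypothesis says that $|E(G)|\ge(d+1)|M|$. Prune once. If the inequality is strict afterwards, then Theorem~\ref{thm:main} and Lemma~\ref{lem:extend} give (i). Otherwise, by Observation~\ref{obs:prune}(c), $G$ has exactly $n/(d+1)$ free vertices and no heavy vertex. We may also assume $\ell(G,M)>5$. Then no two free vertices are adjacent or share a neighbor, so their closed neighborhoods, each of size $d+1$, partition $V(G)$.

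Suppose that an edge $uv$ joins the part of a free vertex $x$ to the part of another free vertex $y$. The parts are disjoint, so $u\ne x$ and $v\ne y$. If $uv\in M$, then $x,u,v,y$ is an augmenting path, a contradiction. Hence every edge of $M$ lies within a part. But then $x,M(u),u,v,M(v),y$ is an augmenting path, again a contradiction.

The parts are therefore the components of $G$, and by regularity they are cliques. Each has exactly one free vertex, so $d$ is even and $M$ is maximum.
\end{proof}

\paragraph{AI Acknowledgment}
The proofs and text of this paper were produced by an AI system.

\appendix

\section{Bipartite Graphs}\label{sect:bipartite}

In a bipartite graph the two ends of an augmenting path lie on opposite sides. One free neighbor is then enough for pruning, and $d+1$ improves to $d$. Every non-perfect matching in a $d$-regular bipartite graph has $|E(G)|>d|M|$, so the following implies \cite[Theorem 3]{DHP26}.

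\begin{theorem}
If $G$ is bipartite with maximum degree at most $d$, and $|E(G)|>d|M|$, then $\ell(G,M)\le 6|M|/d+7$.
\end{theorem}

\begin{proof}
Let the sides be $X$ and $Y$. Redefine pruning to delete every matched vertex of $Y$ that has a free neighbor. This preserves $|E(G)|>d|M|$. Only vertices of $X$ become free, so an augmenting path in the pruned graph needs to be extended only at its end in $X$. The free vertex appended there lies in $X$, and so is not the other end. Thus $\ell(G,M)\le\ell(G',M')+2$.

Prune three times and keep the earlier notation, except that $F_i$ now contains only the free vertices in $X$. If two free vertices of $G_3$ are adjacent, then $\ell(G,M)\le7$. Otherwise every edge of $G_1$ at $F_2$ ends in $B_2$, which has no neighbor in $F_0$, or in $B_3$, which has no neighbor in $F_1$. There are $|M_1|-n_2$ vertices in $X\setminus F_2$, so
\[
d|M_1|<|E(G_1)|\le d\bigl(|M_1|-n_2\bigr)+n_2(n_1+n_2)+n_3n_2 .
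\]
Hence $n_1+n_2+n_3>d$. By induction on $|M|$, we get $\ell(G,M)\le 6|M_3|/d+7+6\le 6|M|/d+7$.
\end{proof}

\section{Nearly Regular Graphs}\label{sect:nearreg}

To reach the exact threshold of \cite{DHP26} for degrees in $[d,\Delta]$, we cap each degree at $d$ before summing.

\begin{theorem}[{\cite[Theorem 11]{DHP26}}]
Suppose that $G$ has $n$ vertices, all with degrees in $[d,\Delta]$, and that $M$ leaves more than $\tau n$ of them free, where $\tau=\max\{\frac1{d+1},\frac{\Delta-d}{\Delta+d}\}$. Then $\ell(G,M)\le 12|M|/(d+1)+13$.
\end{theorem}

\begin{proof}
Put $s(G)=\sum_v\min\{\deg_G(v),d\}$ and $K=\max\{2d+2,\Delta+d\}$. We have $s(G)=dn$ and $1-\tau=2d/K$, so the hypothesis says that $s(G)>K|M|$. We prove the bound for all graphs of maximum degree at most $\Delta$ and all matchings that satisfy this inequality.

The proof of Theorem~\ref{thm:main} used its hypotheses in just two ways: pruning preserves them, and they yield \eqref{eq:sum}. Deleting a vertex lowers $s$ by at most $d$ for its own term and by at most $1$ for each neighbor. The total is at most $K$, so pruning preserves $s(G)>K|M|$. In place of \eqref{eq:sum} we have
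\[
2(d+1)|M_1|\le K|M_1|<s(G_1)\le d|U|+\sum_{w\in F_2}\deg_{G_1}(w)=\sum_{v\in U}\bigl(d+f(v)\bigr).
\]
The rest of the proof is unchanged.
\end{proof}

For the running time, Theorem~\ref{thm:main} itself suffices, and no lower bound on individual degrees is needed.

\begin{corollary}
On a graph with $n$ vertices, maximum degree $\Delta\ge1$, and average degree $\bar d$, every blocking flow-type algorithm halts in $O((\Delta+1-\bar d)n^2)$ time.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:main} with $\Delta$ in place of $d$. As in Corollary~\ref{cor:time}, after $O(n/\Delta)$ phases we have $|M|\ge m/(\Delta+1)$. At most
\[
\frac n2-\frac m{\Delta+1}=\frac{(\Delta+1-\bar d)\,n}{2(\Delta+1)}
\]
later phases enlarge $M$. Each phase costs $O(\Delta n)$, and $\Delta+1-\bar d\ge1$, so the bound follows.
\end{proof}

\end{document}
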